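\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\mathbin{\widetilde{\otimes}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\boldsymbol{\eta}}
\newcommand{\A}{\mathcal{A}_q}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\St}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
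\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Quantum middle convolution]{Middle convolution for quantized multiplicative quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct reflection isomorphisms between quantized multiplicative quiver varieties, for arbitrary quivers and any $q$ which is not a root of unity. They are a quantum version of Katz's middle convolution, and they change the rank of one of the quantum groups involved. A reflection which lowers this rank by $d$ gives a surjection for all values of the parameters, and an isomorphism unless the parameter at the reflected vertex is $q^{-2m}$ with $0<m<d$.

The reflections commute with the action of the pure braid group. We deduce Weyl group invariance for these algebras, and a quantum form of Katz's algorithm for rigid local systems.
\end{abstract}
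\maketitle

\section{Introduction}
Let $Q$ be a finite quiver without loops, with vertex set $I$. To a dimension vector $\vv\in\N^I$ and a parameter $\ee\in(\C^\times)^I$ is attached the multiplicative quiver variety $\mathcal M(\vv,\ee)$ of Crawley-Boevey and Shaw~\cite{CBS}. It parametrizes the semisimple representations $(a_e,b_e)$ of the double of $Q$ for which, at each vertex $i$, the ordered product of the operators $1+b_ea_e$ and $(1+a_eb_e)^{-1}$ acting there is the scalar $\eta_i$. For star-shaped $Q$, one obtains moduli spaces of local systems on a punctured sphere.

Let $(\alpha_i)$ be the standard basis of $\Z^I$, and let $n_{ij}$ be the number of edges joining $i$ and $j$. Put $(\alpha_i,\alpha_j)=2\delta_{ij}-n_{ij}$. The Weyl group of $Q$ is generated by the reflections
\[
r_i\vv=\vv-(\alpha_i,\vv)\alpha_i,\qquad (r_i\ee)_j=\eta_j\,\eta_i^{-(\alpha_i,\alpha_j)}.
\]
Katz's middle convolution~\cite{Katz,DR} takes the following form.

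\begin{thm}[\cite{CBS,Yam}]\label{thm:classical}
If $\eta_i\neq1$, then $\mathcal M(\vv,\ee)\cong\mathcal M(r_i\vv,r_i\ee)$.
\end{thm}

Jordan~\cite{Jor} quantized $\mathcal M(\vv,\ee)$, as the Hamiltonian reduction $\A(\vv,\ee)$ of an algebra of $q$-difference operators by $\bigotimes_iU_q(\mathfrak{gl}_{v_i})$ (see Section~\ref{sec:merge} for the definition and for our normalization of $\ee$). The proof of Theorem~\ref{thm:classical} replaces the vector space at $i$ by the kernel of a linear map, an operation which has no direct meaning for $\A(\vv,\ee)$. Whether the theorem survives quantization has, to our knowledge, remained open. We show that it does. Throughout, $q\in\C^\times$ is not a root of unity, and $\A(\vv,\ee)=0$ if $\vv$ has a negative entry.

\begin{thm}\label{thm:main}
Suppose that $d=(\alpha_i,\vv)\geq0$. For every $\ee$ there is a surjective algebra homomorphism
\[
\Phi_i:\A(\vv,\ee)\longrightarrow\A(r_i\vv,r_i\ee).
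\]
It is an isomorphism unless $\eta_i=q^{-2m}$ for an integer $m$ with $0<m<d$.
\end{thm}

Since $r_i$ changes the sign of $d$, the assumption $d\geq 0$ only fixes the direction of the map. The single value excluded in Theorem~\ref{thm:classical} splits into $d-1$ values, and for $d\leq1$ nothing is excluded. We assume neither flatness of the moment map nor that $q$ is formal or transcendental.

The proof has two steps. In Section~\ref{sec:merge} we merge all the edges at $i$ into a single edge, from $V=\C^{v_i}$ to the direct sum $W$ of the neighbouring spaces. In Section~\ref{sec:vertex} we compute the reduction of a single edge at its source. Write $v=\dim V$ and $v'=\dim W-v$, and let $[k]$ denote the quantum integer.

\begin{thm}\label{thm:introlocal}
For every parameter $\eta$, this reduction is generated by the entries of a square matrix $h$ on $W$. The defining relations are the reflection equation, the relations
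\[
(h-1)(h-\eta)=0,\qquad \tr_W h=q^{-v}[v']+q^{-v'}[v]\,\eta,
\]
where $\tr_W$ is the quantum trace, and the vanishing of the quantum minors of size $v+1$ of $h-1$.
\end{thm}

The displayed relations are symmetric under $(v,\eta,h)\mapsto(v',\eta^{-1},\eta^{-1}h)$. Using an action of $U_q(\mathfrak{sl}_2)$, we show that they imply the vanishing of the minors, except at the values excluded in Theorem~\ref{thm:main}.

In Section~\ref{sec:refl} we deduce Theorem~\ref{thm:main}, give explicit formulas for $\Phi_i$, and show that it commutes with the pure braid group of the edges at $i$. Section~\ref{sec:katz} contains applications. For instance, if $Q$ is affine with minimal imaginary root $\delta$, then $\A(n\delta,\ee)$ depends only on the Weyl group orbit of $\ee$, for all $n$ and all $\ee$. We do not treat roots of unity, and we do not prove that the $\Phi_i$ satisfy the Coxeter relations.

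For additive quiver varieties, quantum reflection isomorphisms were constructed by Losev~\cite{Los}, see also~\cite{BL}. As in Maffei's classical argument~\cite{Maf}, one reduces at a single vertex and compares two Grassmannians, and we follow the same plan. There the merging of edges is trivial. In the classical multiplicative setting it is due to Boalch~\cite{Boa15}, and the description of the reflection as a rescaling of $h$ can be found in~\cite{Boa05,Boa15}. Dal Martello and Mazzocco~\cite{DMM} used a noncommutative middle convolution to relate representations of the rank one generalized double affine Hecke algebras of types $\widetilde D_4$ and $\widetilde E_6$. Presentations of quantum conjugacy classes by a polynomial equation and trace conditions appear in~\cite{DM}.

\section{The edge algebra and its moment maps}\label{sec:edge}
Put $z=q-q^{-1}$ and $[k]=(q^k-q^{-k})/z$. Let $V$ be a vector space with ordered basis $x_1,\dots,x_v$, and let $U_V=U_q(\mathfrak{gl}_v)$. All modules are direct sums of finite-dimensional modules of type~$1$. They form a semisimple braided category, so that taking invariants is exact. Our conventions are such that the braiding of $V\ot V$ is
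\begin{equation}\label{eq:braiding}
x_r\ot x_u\longmapsto
\begin{cases}
x_u\ot x_r+z\,x_r\ot x_u & r<u,\\
q\,x_r\ot x_r & r=u,\\
x_u\ot x_r & r>u.
\end{cases}
\end{equation}
We number tensor factors \emph{from right to left}, and write $s_j$ for the braiding of the factors $j$ and $j+1$ of $V^{\ot k}$. Then $s_j-s_j^{-1}=z$, and $s_1,\dots,s_{k-1}$ give an action of the Hecke algebra $\HH_k$.

A \emph{matrix} $f:X\to Y$ over an algebra $\E$ is an element of $\Hom(X,Y)\ot\E$. We denote by $\E\cdot f$ the left ideal generated by its entries. If $\E$ is a module algebra, we call $f$ \emph{equivariant} when the induced map $X\ot\E\to Y\ot\E$ is a morphism of modules. Then $\id_Z\ot f$ is equivariant as well, and we denote it again by $f$.

We will use the following standard facts (see~\cite{Jim,KS}).
\begin{itemize}
\item \emph{Schur--Weyl duality.} The algebra $\HH_k$ is semisimple, with simple modules $S_\lambda$, $\lambda\vdash k$, and $V^{\ot k}=\bigoplus V_\lambda\ot S_\lambda$. Here $V_\lambda=0$ if $\lambda$ has more than $v$ rows, and the other $V_\lambda$ are simple and pairwise non-isomorphic.
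\item \emph{Antisymmetrizers.} The central idempotent $\epsilon_k\in\HH_k$ with $s_j\epsilon_k=-q^{-1}\epsilon_k$ satisfies
\begin{equation}\label{eq:eps}
[k+1]\,\epsilon_{k+1}=\epsilon_k(q^k-[k]s_k)\epsilon_k=\epsilon_k(q^{-k}-[k]s_k^{-1})\epsilon_k.
\end{equation}
If $\lambda\vdash k$ has more than $r$ rows, its central idempotent lies in $\HH_k\epsilon_{r+1}\HH_k$.
\item \emph{Quantum trace.} Let $\tr_V$ be the trace over the leftmost factor $V$, the $r$th diagonal term being weighted by $q^{v+1-2r}$. It preserves equivariance, and is left and right linear over matrices which do not involve that factor. On $V^{\ot(k+1)}$, for any matrix $f$ on $V^{\ot k}$,
\begin{equation}\label{eq:trace}
\tr_V(1)=[v],\qquad \tr_V(s_k^{\pm1})=q^{\pm v},\qquad \tr_V(s_kfs_k^{-1})=\id_V\ot\tr_V(f).
\end{equation}
\item \emph{Rigidity.} Let $f:X\to X'$ and $f':Y\to Y'$ be matrices, and let $c:X\ot Y'\to Y'\ot X$ be a braiding or an inverse braiding. The entries of $fcf'$ are obtained from the products (entry of $f$)(entry of $f'$) by an invertible linear transformation, namely a partial transpose of $c$.
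\end{itemize}

Now let $W$ be a second space, of dimension $w$, with braidings $t_j$. We work with modules over $U_V\ot U_W$, so that factors $V$ and $W$ may be exchanged freely, and we number the factors of each kind separately. A matrix $a:V\to W$ acts on $V^{\ot k}\ot W^{\ot l}$ by removing the first factor $V$ and creating a new first factor $W$. A matrix $b:W\to V$ does the opposite. Thus
\[
s_ja=as_{j+1},\qquad at_j=t_{j+1}a,\qquad bs_j=s_{j+1}b,\qquad t_jb=bt_{j+1}.
\]
We abbreviate $s=s_1$ and $t=t_1$. Each identity is understood on the smallest tensor product on which it makes sense.

\begin{defi}
The edge algebra $D(V,W)$ is generated by the entries of matrices $a:V\to W$ and $b:W\to V$, with relations
\begin{equation}\label{eq:edge}
t\,aa=aa\,s,\qquad s\,bb=bb\,t,\qquad b\,t^{-1}a-a\,s\,b=1.
\end{equation}
The action of $U_V\ot U_W$ is the one making $a$ and $b$ equivariant.
\end{defi}

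Up to notation this is the algebra of $q$-difference operators attached to an edge in~\cite{Jor}, and the propositions of this section are essentially contained there. We prove them in order to fix all normalizations. Note that reading words backwards and exchanging $a$ with $b$ preserves the rules above. Every identity derived from them therefore has a \emph{mirror image}.

Let $P$ be the algebra generated by the entries of $a$ with the first relation of~\eqref{eq:edge}, and $P'$ the one generated by the entries of $b$ with the second.

\begin{prop}\label{prop:pbw}
Multiplication $P\ot P'\to D(V,W)$ is a linear isomorphism.
\end{prop}
\begin{proof}
By rigidity, the third relation amounts to rules moving each entry of $b$ to the right of each entry of $a$. These rules have no overlaps, so the algebra they define is the tensor product of the two free algebras. In this algebra
\[
b\,t_1^{-1}t_2^{-1}aa=(as_1b+1)\,t_1^{-1}a=aa\,s_2s_1b+as_1+t_1^{-1}a.
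\]
Put $\rho=t_1aa-aas_1$. Since $bt_1^{-1}t_2^{-1}t_1=t_1bt_1^{-1}t_2^{-1}$ and $s_2s_1bs_1=s_1s_2s_1b$, we get
\[
b\,t_1^{-1}t_2^{-1}\rho=\rho\,s_2s_1b+(t_1-t_1^{-1})as_1+a(1-s_1^2)=\rho\,s_2s_1b.
\]
By rigidity again, entries of $b$ can be moved past the span of the entries of $\rho$. Hence imposing $\rho=0$ only replaces the first free algebra by $P$. The mirror image of this argument deals with the second relation.
\end{proof}

Define
\[
g=1+z\,ba:V\to V,\qquad h=1+z\,ab:W\to W.
\]
Clearly $ha=ag$ and $bh=gb$.

\begin{prop}\label{prop:moment}
We have
\begin{align}
ga&=a\,sgs, & bg&=sgs\,b,\label{eq:momg}\\
ah&=t^{-1}ht^{-1}a, & hb&=b\,t^{-1}ht^{-1}.\label{eq:momh}
\end{align}
The entries of $g$ commute with those of $h$, and the reflection equations
\begin{equation}\label{eq:RE}
g\,sgs=sgs\,g,\qquad h\,t^{-1}ht^{-1}=t^{-1}ht^{-1}h
\end{equation}
hold. Moreover
\begin{equation}\label{eq:trgh}
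q^{-w}\tr_Vg-q^v\tr_Wh=[v-w].
\end{equation}
\end{prop}
\begin{proof}
Using~\eqref{eq:edge},
\begin{align*}
a\,sgs&=a(1+zs)+z(bt^{-1}a-1)as=a+z\,baa=ga,\\
t^{-1}ht^{-1}a&=(1-zt^{-1})a+z\,t^{-1}a(asb+1)=a+z\,aab=ah.
\end{align*}
The other two identities are the mirror images of these. It follows that $g$ commutes with $ab$, that $sgs$ commutes with $ba$, and that $t^{-1}ht^{-1}$ commutes with $ab$. Finally, applying $\tr_V\tr_W$ to the third relation gives $q^{-w}\tr_V(ba)-q^v\tr_W(ab)=[v][w]$, which is~\eqref{eq:trgh}.
\end{proof}

Put
\[
L_1=h,\qquad L_{j+1}=t_j^{-1}L_jt_j^{-1}.
\]
By~\eqref{eq:RE}, the $t_j^{-1}$ and $L_j$ satisfy the relations of the affine Hecke algebra. So the $L_j$ commute, $L_{k+1}$ commutes with $\HH_k$, and symmetric polynomials in $L_1,\dots,L_k$ commute with $\HH_k$. By~\eqref{eq:momh},
\begin{equation}\label{eq:La}
aL_j=L_{j+1}a.
\end{equation}
Since $\epsilon_w$ has rank one on $W^{\ot w}$, the formula $L_1\cdots L_w\epsilon_w=\Delta\,\epsilon_w$ defines an invariant element $\Delta$, the quantum determinant of $h$.

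\begin{prop}\label{prop:det}
We have $\Delta a=q^2a\Delta$ and $b\Delta=q^2\Delta b$. Under any algebra homomorphism from $D(V,W)$, if one of $g,h,\Delta$ becomes invertible then all three do.
\end{prop}
\begin{proof}
By~\eqref{eq:La},
\[
aL_1\cdots L_w=L_2\cdots L_{w+1}a=(t_1^{-1}\cdots t_w^{-1})\,L_1\cdots L_w\,(t_w^{-1}\cdots t_1^{-1})\,a.
\]
The line $\epsilon_wW^{\ot w}$ braids with $W$ by $q$ times the flip, so $a\Delta=q^{-2}\Delta a$. The formula for $b$ is the mirror image.

The formulas $h^{-1}=1-z\,ag^{-1}b$ and $g^{-1}=1-z\,bh^{-1}a$ compare $g$ and $h$. If $h$ is invertible then so are the $L_j$, hence $\Delta$. Conversely, $\tr_W^{\,w-1}(\epsilon_w)=[w]^{-1}$ by~\eqref{eq:eps} and~\eqref{eq:trace}. Therefore $h\cdot\tr_W^{\,w-1}(L_2\cdots L_w\epsilon_w)=[w]^{-1}\Delta$, and similarly with $h$ on the right.
\end{proof}

Let $D^\circ(V,W)$ be obtained from $D(V,W)$ by adjoining the entries of an inverse of $g$. A homomorphism from it to an algebra $\E$ is the same as a pair of matrices over $\E$ satisfying~\eqref{eq:edge}, with $g$ invertible. As in~\cite{BJ}, we construct isomorphisms by checking that a substitution of matrices preserves such a universal property. The first one is the Fourier transform of~\cite{Jor}.

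\begin{prop}\label{prop:fourier}
The matrices $\hat a=b$ and $\hat b=-ag^{-1}$ define an equivariant isomorphism $D^\circ(W,V)\cong D^\circ(V,W)$, under which $\hat g=h^{-1}$ and $\hat h=g^{-1}$.
\end{prop}
\begin{proof}
The relation for $\hat a\hat a$ is clear. That for $\hat b\hat b=aa\,(gsgs)^{-1}$ holds because $gsgs$ commutes with $s$. By~\eqref{eq:momg} we have $g^{-1}s^{-1}b=sbg^{-1}$, so
\[
\hat b\,s^{-1}\hat a-\hat a\,t\,\hat b=(bta-asb)g^{-1}=(1+z\,ba)g^{-1}=1.
\]
The formulas for $\hat g$ and $\hat h$ are immediate. The mirror substitution $a=-\hat g^{-1}\hat b$, $b=\hat a$ gives the inverse.
\end{proof}

\section{Quiver algebras and merging of edges}\label{sec:merge}
Recall that the braided tensor product $\E'\bt\E''$ of two module algebras is generated by $\E'$ and $\E''$, with the product of $y\in\E''$ and $x\in\E'$ given by the braiding applied to $y\ot x$. Equivalently, equivariant matrices $f':X\to X'$ over $\E'$ and $f'':Y\to Y'$ over $\E''$ satisfy
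\begin{equation}\label{eq:cross}
c_{Y',X'}^{-1}\,f''\,c_{Y,X'}\,f'=f'\,c_{Y',X}^{-1}\,f''\,c_{Y,X}.
\end{equation}
It is enough to impose this for matrices whose entries generate the two algebras. The relation for an invertible matrix implies the one for its inverse, so $\bt$ commutes with adjoining inverses of equivariant matrices.

Order the edges of $Q$, and put $V_i=\C^{v_i}$ and $U=\bigotimes_iU_{V_i}$. For an edge $e:i\to j$ put $D_e=D^\circ(V_i,V_j)$, $\mu_{e,i}=g_e$ and $\mu_{e,j}=h_e^{-1}$. Let $D_Q$ be the ordered braided tensor product of the $D_e$, and let $\mu_i:V_i\to V_i$ be the ordered product of the $\mu_{e,i}$ over the edges at $i$.

\begin{defi}[\cite{Jor}]
The quantized multiplicative quiver variety is
\[
\A(\vv,\ee)=D_Q^U/J_Q^U,\qquad\text{where }J_Q=\sum_{i\in I}D_Q\cdot(\mu_i-q^{2v_i}\eta_i).
\]
\end{defi}

Equations~\eqref{eq:momg}--\eqref{eq:RE} say that the $\mu_{e,i}$ are quantum moment maps. So are their products $\mu_i$, whose entries therefore commute with invariants~\cite{Jor}. Hence $J_Q^U$ is a two-sided ideal. The factor $q^{2v_i}$ is our normalization of the parameter.

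Consider now two edges from $V$ to spaces $W'$ and $W''$, each with its own quantum group. By~\eqref{eq:cross}, the cross relations of $D(V,W')\bt D(V,W'')$ are
\begin{align}
a''a'&=a'a''s, & b'a''&=a''s\,b',\label{eq:F12}\\
b''a'&=a's^{-1}b'', & b''b'&=s\,b'b''.\label{eq:F34}
\end{align}
Here $s$ is the braiding of $V\ot V$. Equations~\eqref{eq:F12} and~\eqref{eq:F34} imply, respectively,
\begin{equation}\label{eq:gcross}
g'a''s=a''sg',\qquad b''g'=sg's^{-1}b''.
\end{equation}
Let $W=W'\oplus W''$, with the basis of $W'$ listed first. Then $U_{W'}\ot U_{W''}$ is a Hopf subalgebra of $U_W$. We write $A,B,G,H$ for the matrices $a,b,g,h$ of $D(V,W)$, and $A',A'',B',B''$ for the blocks of $A$ and $B$.

\begin{prop}\label{prop:merge2}
The substitution
\[
A'=a',\qquad B'=b',\qquad A''=a'',\qquad B''=g'b''
\]
defines an equivariant isomorphism from $D(V,W)$, with the matrix $1+zB'A'$ inverted, to $D^\circ(V,W')\bt D(V,W'')$. It sends $G$ to $g'g''$.
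\end{prop}
\begin{proof}
Write~\eqref{eq:edge} in blocks, using~\eqref{eq:braiding}. We obtain all three relations~\eqref{eq:edge} for $(A',B')$, the first two for $(A'',B'')$, and
\begin{gather}
A''A'=A'A''s,\qquad B'A''=A''sB',\label{eq:M12}\\
B''A'=A'sB'',\qquad sB''B'=B'B'',\label{eq:M34}\\
B''t^{-1}A''-A''sB''=1+zB'A'.\label{eq:M5}
\end{gather}
The relations not involving $B''$ are exactly those not involving $b''$. Assume them, and assume that $g'$ is invertible. Then~\eqref{eq:momg} and the first half of~\eqref{eq:gcross} give
\begin{align*}
B''a'-a'sB''&=g'\,(b''a'-a's^{-1}b''),\\
sB''b'-b'B''&=sg'\,(b''b'-s\,b'b''),\\
B''t^{-1}a''-a''sB''&=g'\,(b''t^{-1}a''-a''s\,b'').
\end{align*}
So~\eqref{eq:M34} is equivalent to~\eqref{eq:F34}, and~\eqref{eq:M5} to the third relation for $(a'',b'')$. When these hold, the second half of~\eqref{eq:gcross} gives $B''B''=g'sg's^{-1}\,b''b''$. The factor $g'sg's^{-1}$ is invertible and commutes with $s$, so the relations for $B''B''$ and for $b''b''$ are equivalent too. Finally $G=g'+z\,g'b''a''=g'g''$.
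\end{proof}

Now take $n$ edges from $V$ to spaces $W_1,\dots,W_n$, and put
\[
\St=D^\circ(V,W_1)\bt\cdots\bt D^\circ(V,W_n),\qquad W=W_1\oplus\dots\oplus W_n.
\]
Let $\Delta_e\in D(V,W)$ be the quantum determinant of the block of $H$ on $W_1\oplus\dots\oplus W_e$. Let $M:W\to W$ be the matrix over $\St$ with blocks $M_{ef}=z\,a_eb_f$. We split it as $M=M_<+M_\geq$, according to whether $e<f$ or $e\geq f$.

\begin{cor}\label{cor:merge}
Each $\Delta_e$ commutes with each generator of $D(V,W)$ up to a power of $q$. The substitution $A_e=a_e$, $B_e=g_1\cdots g_{e-1}b_e$ is an equivariant isomorphism
\[
D(V,W)[\Delta_1^{-1},\dots,\Delta_n^{-1}]\cong\St,
\]
under which
\begin{equation}\label{eq:gauss}
G=g_1\cdots g_n,\qquad H=(1+M_\geq)(1-M_<)^{-1}.
\end{equation}
\end{cor}
\begin{proof}
Take $W'=W_1\oplus\dots\oplus W_e$. By~\eqref{eq:M12} and~\eqref{eq:M34}, the entries of $A'B'$ commute with those of $A''$ and $B''$. Together with Proposition~\ref{prop:det}, this gives the first claim. The isomorphism and the formula for $G$ follow from Propositions~\ref{prop:det} and~\ref{prop:merge2} by induction on $n$. Since $z\sum_{e<f}B_ea_e=g_1\cdots g_{f-1}-1$, the $f$th block of $B(1-M_<)$ is $b_f$. Hence $H(1-M_<)=1-M_<+M$.
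\end{proof}

\section{Reduction at one vertex}\label{sec:vertex}
In this section $D=D(V,W)$, the space $W$ is fixed, and $v'=w-v$. For $\eta\in\C^\times$ put
\[
\xi=q^{2v}\eta,\qquad J=D\cdot(g-\xi),\qquad \B(v,\eta)=D^{U_V}/J^{U_V}.
\]
For $v<0$ we set $\B(v,\eta)=0$.

Let $\OO$ be the algebra generated by the entries of a matrix $h:W\to W$, subject to the second equation of~\eqref{eq:RE}. The $L_j$ are defined over $\OO$, and we put
\[
\Pi_k=(L_1-1)\cdots(L_k-1),\qquad X_k=\epsilon_k\Pi_k.
\]
The entries of $X_k$ are the quantum minors of size $k$ of $h-1$. Let $\pi:\OO\to D^{U_V}$ be the homomorphism $h\mapsto1+z\,ab$.

The next statement is a form of the fundamental theorems of invariant theory; compare~\cite{LSS}. Identity~\eqref{eq:capelli} is a quantum Capelli identity of the kind found in~\cite{GPS}.

\begin{prop}\label{prop:fft}
The map $\pi$ is surjective, and its kernel is generated by the entries of $X_{v+1}$.
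\end{prop}
\begin{proof}
By~\eqref{eq:La}, $z\,a^kb^k=a^{k-1}(L_1-1)b^{k-1}=(L_k-1)a^{k-1}b^{k-1}$. Hence
\begin{equation}\label{eq:capelli}
\pi(\Pi_k)=z^ka^kb^k.
\end{equation}
The relations of $P$ in degree $k$ say exactly that $a^ks_j=t_{k-j}a^k$ for $0<j<k$, and similarly for $P'$. Let $\omega\in\HH_k$ be the half twist. Then $a^k\omega$ and $\omega^{-1}b^k$ are $\HH_k$-linear, so they have components $a_\lambda:V_\lambda\to W_\lambda$ and $b_\lambda:W_\lambda\to V_\lambda$. The entries of the $a_\lambda$ form a basis of $P$, and those of the $b_\lambda$ a basis of $P'$. Under $U_V$, they span sums of copies of $V_\lambda$ and of $V_\lambda^*$ respectively. By Proposition~\ref{prop:pbw} and Schur's lemma, the entries of the matrices $a_\lambda b_\lambda$, for $\lambda$ with at most $v$ rows, form a basis of $D^{U_V}$.

By rigidity and induction on $k$, the entries of $L_1\cdots L_k$ span the products of $k$ entries of $h$. So the entries of the $\Pi_k$, $k\geq0$, span $\OO$. Since $\Pi_k$ commutes with $\HH_k$, it has components $\Pi_\lambda:W_\lambda\to W_\lambda$, and $\pi(\Pi_\lambda)=z^ka_\lambda b_\lambda$ by~\eqref{eq:capelli}. Thus $\pi$ is surjective, and its kernel is spanned by the entries of those $\Pi_\lambda$ for which $\lambda$ has more than $v$ rows.

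These include the entries of $X_{v+1}$. Conversely, the central idempotent of such a $\lambda$ lies in $\HH_k\epsilon_{v+1}\HH_k$, and $\Pi_k\epsilon_{v+1}=(L_{v+2}-1)\cdots(L_k-1)X_{v+1}$.
\end{proof}

\begin{defi}
For any integer $v$, let $\CC(v,\eta)$ be the quotient of $\OO$ by the relations
\begin{equation}\label{eq:class}
(h-1)(h-\eta)=0,\qquad \tr_Wh=q^{-v}[v']+q^{-v'}[v]\,\eta.
\end{equation}
\end{defi}

The substitution $h\mapsto\eta h$ gives an equivariant isomorphism
\begin{equation}\label{eq:swap}
\CC(v,\eta)\cong\CC(v',\eta^{-1}).
\end{equation}
We can now prove Theorem~\ref{thm:introlocal}.

\begin{thm}\label{thm:presentation}
For $v\geq0$ and any $\eta$, the map $\pi$ identifies $\B(v,\eta)$ with the quotient of $\CC(v,\eta)$ by the entries of $X_{v+1}$.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:moment} and~\ref{prop:fft}, $J^{U_V}$ is a two-sided ideal of $D^{U_V}$. We must show that it is generated by the relations~\eqref{eq:class}.

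The space $J$ is spanned by the products (entry of $a^k$)(entry of $b^l$)(entry of $g-\xi$). For fixed indices in $W$, these span a quotient of $V^{\ot k}\ot(V^*)^{\ot l}\ot V^*\ot V$. This module has invariants only if $k=l$, and they then form a space of the same dimension as $\End_{U_V}(V^{\ot(k+1)})$. Each such endomorphism $x$ provides an invariant contraction of the indices, and different $x$ give different contractions. By Schur--Weyl duality, $J^{U_V}$ is therefore spanned by the entries of
\[
\tr_V\bigl(a^k\,x\,b^k\,(g-\xi)\bigr),\qquad k\geq0,\quad x\in\HH_{k+1}.
\]
We have $\HH_{k+1}=\HH_k+\HH_ks_k^{-1}\HH_k$. Elements of $\HH_k$ can be moved outside $a^k$ and $b^k$, where they become numerical matrices on $W^{\ot k}$. So it is enough to take $x=1$ and $x=s_k^{-1}$.

For $x=1$ we get $a^kb^k\tr_V(g-\xi)$, and by~\eqref{eq:trgh}
\[
\tr_V(g-\xi)=q^{v+w}\bigl(\tr_Wh-q^{-v}[v']-q^{-v'}[v]\,\eta\bigr).
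\]
For $x=s_k^{-1}$, put $N_1=g$ and $N_{j+1}=s_jN_js_j$. By~\eqref{eq:momg} we have $b^kg=N_{k+1}b^k$, and $N_kb^k=b^{k-1}gb=b^kh$. Hence we get
\[
\tr_V\bigl(a^k(N_ks_k-\xi s_k^{-1})b^k\bigr)=q^va^k(N_k-\eta)b^k=q^vz^{-k}\,\Pi_k\,(h-\eta).
\]
This is a multiple of $(h-1)(h-\eta)$. So $J^{U_V}$ is contained in the ideal generated by~\eqref{eq:class}. The cases $k=0$, $x=1$ and $k=1$, $x=s_1^{-1}$ give the opposite inclusion.
\end{proof}

It remains to find when the relation $X_{v+1}=0$ is redundant.

\begin{prop}\label{prop:ck}
Over $\CC(v,\eta)$, for any integer $v$ and any $k\geq0$,
\[
[k+1]\tr_WX_{k+1}=c_kX_k,\qquad c_k=[v-k]\,\bigl(q^{2k-v'}\eta-q^{v'}\bigr).
\]
\end{prop}
\begin{proof}
The quadratic relation gives $L_1X_k=\eta X_k$ for $k\geq1$, and $t_j^{-1}X_k=-qX_k$ for $j<k$. So $L_jX_k=q^{2j-2}\eta X_k$ for $j\leq k$. From $L_{j+1}=(t_j-z)L_jt_j^{-1}$ and~\eqref{eq:trace} we obtain by induction
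\[
\tr_WL_{k+1}=\tr_Wh-zq^{-w}(L_1+\dots+L_k).
\]
By~\eqref{eq:eps}, $[k+1]X_{k+1}=\epsilon_k(q^k-[k]t_k)(L_{k+1}-1)X_k$. Since $t_kL_{k+1}=L_kt_k^{-1}$, taking the trace gives $X_k$ times the scalar
\[
q^k\bigl(\tr_Wh-zq^{k-w-1}[k]\,\eta-[w]\bigr)-[k]\bigl(q^{2k-2-w}\eta-q^w\bigr).
\]
Now substitute~\eqref{eq:class} and $[w]=q^{-v}[v']+q^{v'}[v]$. The term without $\eta$ is
\[
q^{v'}\bigl(q^v[k]-q^k[v]\bigr)=-q^{v'}[v-k],
\]
and the coefficient of $\eta$ is $q^{k-w}(q^v[v]-q^k[k])=q^{2k-v'}[v-k]$.
\end{proof}

Let $Z_k=\epsilon_k\End(W^{\ot k})\epsilon_k$, and define $F:Z_k\to Z_{k-1}$ by $Fx=[k]\tr_Wx$. The following is an instance of quantum skew Howe duality~\cite{CKM}; we give a direct proof.

\begin{prop}\label{prop:lefschetz}
If $w\leq2k\leq2w$, then $F^{2k-w}:Z_k\to Z_{w-k}$ is bijective.
\end{prop}
\begin{proof}
For $x\in Z_k$ put $Ex=[k+1]\,\epsilon_{k+1}x\,\epsilon_{k+1}$. By~\eqref{eq:eps} and~\eqref{eq:trace},
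\begin{align*}
FEx&=\epsilon_k\tr_W\bigl((q^k-[k]t_k)\,x\,(q^{-k}-[k]t_k^{-1})\bigr)\epsilon_k\\
&=\bigl([w]-[k](q^{w-k}+q^{k-w})\bigr)x+[k]^2\epsilon_k\tr_W(x)\epsilon_k=[w-2k]\,x+EFx.
\end{align*}
So $\bigoplus_{k=0}^wZ_k$ is a finite-dimensional $U_q(\mathfrak{sl}_2)$-module in which $Z_k$ has weight $2k-w$. The claim follows because $q$ is not a root of unity.
\end{proof}

\begin{thm}\label{thm:local}
If $v\geq v'$, then $h\mapsto\eta h$ defines a surjective $U_W$-equivariant homomorphism $\B(v,\eta)\to\B(v',\eta^{-1})$. It is bijective unless $\eta=q^{-2m}$ with $0<m<v-v'$.
\end{thm}
\begin{proof}
We apply $F$ to matrices with entries in an algebra by linearity. Over $\CC(v,\eta)$ we have $FX_{v+1}=c_vX_v=0$. Since $2(v+1)>w$, the map $F$ is injective on $Z_{v+1}$, so $X_{v+1}=0$. Thus $\B(v,\eta)=\CC(v,\eta)$, and~\eqref{eq:swap} and Theorem~\ref{thm:presentation} give the surjection.

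Now work over $\CC(v',\eta^{-1})$, where the constants of Proposition~\ref{prop:ck} are
\[
c_k'=[v'-k]\,\bigl(q^{2k-v}\eta^{-1}-q^v\bigr).
\]
Our hypothesis on $\eta$ says that $c_k'\neq0$ for $v'<k<v$. If $v'=v$, the first paragraph applies to $\CC(v',\eta^{-1})$. If $0\leq v'<v$, then $F^{v-v'}X_v$ has $c'_{v'}=0$ as a factor, so $X_v=0$ by Proposition~\ref{prop:lefschetz}. Hence
\[
0=F^{v-v'-1}X_v=c'_{v-1}\cdots c'_{v'+1}X_{v'+1},
\]
and $X_{v'+1}=0$. If $v'<0$, then $w<v$ and $0=F^{w+1}X_{w+1}=c'_w\cdots c'_0$, so the algebra is zero. In each case $\B(v',\eta^{-1})=\CC(v',\eta^{-1})$.
\end{proof}

\begin{rmk}
The restriction on $\eta$ in Theorem~\ref{thm:local} cannot be dropped. Take $v=w=2$ and $\eta=q^{-2}$, so that the target is $\C$. For each $y\in\C^\times$ the numerical matrix $h=\left(\begin{smallmatrix}0&y\\-\eta/y&1+\eta\end{smallmatrix}\right)$ satisfies~\eqref{eq:RE} and~\eqref{eq:class}. So the source has infinitely many characters.
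\end{rmk}

\section{Reflections and braid group actions}\label{sec:refl}
We return to the algebra $\St$ of $n$ edges leaving $V$, and put
\[
\R(v,\eta)=\St^{U_V}\big/\bigl(\St\cdot(g_1\cdots g_n-q^{2v}\eta)\bigr)^{U_V},
\]
with $\R(v,\eta)=0$ for $v<0$. This is a module algebra over $\bigotimes_eU_{W_e}$. As before, $v'=\sum_e\dim W_e-v$.

\begin{thm}\label{thm:star}
If $v\geq v'$, there is a unique homomorphism $\Phi:\R(v,\eta)\to\R(v',\eta^{-1})$ such that
\begin{equation}\label{eq:formula}
h_e\mapsto\eta h_e,\qquad M_{ef}\mapsto M_{ef}\quad(e<f),\qquad M_{ef}\mapsto\eta M_{ef}\quad(e>f).
\end{equation}
It is equivariant and surjective. It is bijective unless $\eta=q^{-2m}$ with $0<m<v-v'$.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:merge}, $\St$ is the Ore localization of $D=D(V,W)$ at the normal element $\Delta_1\cdots\Delta_n$, which is $U_V$-invariant. As a $U_V$-module, $\St$ is therefore the direct limit of copies of $D$ along left multiplication by this element. Likewise $\St\cdot(G-q^{2v}\eta)$ is the direct limit of copies of $J$. Invariants commute with these limits, so
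\[
\R(v,\eta)=\B(v,\eta)[\Delta_1^{-1},\dots,\Delta_n^{-1}].
\]
The map $H\mapsto\eta H$ of Theorem~\ref{thm:local} multiplies each $\Delta_e$ by a power of $\eta$. So it extends uniquely to the localizations, and the extension is surjective, and bijective whenever the original map is.

Equation~\eqref{eq:gauss} writes $H$ as an invertible block lower triangular matrix times a block upper unitriangular one. Such a factorization is unique. Hence $H\mapsto\eta H$ is equivalent to $1+M_\geq\mapsto\eta(1+M_\geq)$ and $M_<\mapsto M_<$, which is~\eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\vv\in\N^I$, since otherwise $d\geq0$ forces a negative entry away from $i$, and both algebras are zero. By Proposition~\ref{prop:fourier}, reversing an edge changes neither $D_Q$ nor the $\mu_j$. So we may also assume that the edges at $i$ all leave $i$. Let $V=V_i$, and let $W_1,\dots,W_n$ be the spaces at their other ends. Then $v'=(r_i\vv)_i$ and $v-v'=d$.

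Let $U'=\bigotimes_{j\neq i}U_{V_j}$. Let $\widehat U$ be the larger tensor product having one factor $U_{V_j}$ for each pair of a vertex $j\neq i$ and an edge at $j$. Restriction along the iterated coproduct $U'\to\widehat U$ is a monoidal functor $T$, its monoidal structure being given by the braiding. On module algebras, $T$ keeps the underlying space and twists the product by $R$-matrices acting through $\widehat U$. In particular it does not change products in which one factor is $\widehat U$-invariant. The $R$-matrix of $U$ is the product of those of its factors, so
\[
D_Q=T(\St\ot\E),
\]
where $\E$ is the ordinary tensor product of the $D_e$ over the edges not meeting $i$.

The entries of $\mu_i=g_1\cdots g_n$ are $\widehat U$-invariant, and $T$ does not involve $U_V$. Hence
\[
D_Q^{U_V}\big/\bigl(D_Q\cdot(\mu_i-q^{2v_i}\eta_i)\bigr)^{U_V}=T\bigl(\R(v,\eta_i)\ot\E\bigr).
\]
Call this algebra $\overline D$. For $j\neq i$ the entries of $\mu_j$ are $U_V$-invariant. By exactness of invariants,
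\[
\A(\vv,\ee)=\overline D^{\,U'}\Big/\Bigl(\sum_{j\neq i}\overline D\cdot(\mu_j-q^{2v_j}\eta_j)\Bigr)^{U'}.
\]
The same description holds for $(r_i\vv,r_i\ee)$, with the same $T$ and $\E$, and with $\R(v',\eta_i^{-1})$ in place of $\R(v,\eta_i)$.

By~\eqref{eq:formula}, $\Phi$ multiplies each $h_e^{-1}$ by $\eta_i^{-1}$. So the equivariant surjection $T(\Phi\ot\id)$ sends $\mu_j$ to $\eta_i^{-n_{ij}}\mu_j$. It therefore sends $\mu_j-q^{2v_j}\eta_j$ to a nonzero multiple of $\mu_j-q^{2v_j}(r_i\ee)_j$. Passing to invariants gives the surjection $\Phi_i$, which is bijective whenever $\Phi$ is.
\end{proof}

\begin{rmk}
The proof uses nothing about $\E$ beyond its moment maps. So Theorem~\ref{thm:main} also holds when $Q$ has loops at vertices other than $i$, quantized as in~\cite{Jor}. Classically too, reflections are only defined at vertices without loops.
\end{rmk}

Classical middle convolution commutes with the braiding of the punctures~\cite{DR}. On quantum moduli algebras this braiding is given by Hurwitz moves, as in~\cite{AS}. For edge algebras they read as follows.

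\begin{prop}\label{prop:hurwitz}
Take $(\tilde a,\tilde b)=(a''g'^{-1},\,g'b'')$ as the first pair and $(a',b')$ as the second. This defines an equivariant isomorphism
\[
D^\circ(V,W'')\bt D^\circ(V,W')\longrightarrow D^\circ(V,W')\bt D^\circ(V,W''),
\]
and $\tilde g\,g'=g'g''$, $\tilde h=h''$.
\end{prop}
\begin{proof}
Write $g=g'$. By~\eqref{eq:gcross}, $\tilde a\tilde a=a''a''s(gsg)^{-1}$ and $\tilde b\tilde b=gsgs^{-1}b''b''$. These give the first two relations~\eqref{eq:edge}, since $gsg$ commutes with $s$. The third follows by conjugating that of $(a'',b'')$ by $g$, because
\[
g\,a''sb''g^{-1}=a''sgsg^{-1}s^{-1}b''=a''g^{-1}sg\,b''=\tilde a\,s\,\tilde b.
\]
The cross relations involving $\tilde b$ are~\eqref{eq:M34}. Those involving $\tilde a$ are
\[
\tilde aa's=a''a's^{-1}g^{-1}=a'\tilde a,\qquad \tilde as^{-1}b'=a''sb'g^{-1}=b'\tilde a.
\]
Relations~\eqref{eq:F12} and~\eqref{eq:F34} are preserved if we take mirror images and exchange the two factors. The resulting substitution is inverse to ours.
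\end{proof}

A move conjugates one pair by the matrix $g$ of the preceding pair, and exchanges the two. On three consecutive pairs, both sides of the braid relation conjugate the third by $g_1g_2$, conjugate the second by $g_1$, and reverse the order. So the pure braid group on $n$ strands acts on $\St$, fixing $g_1\cdots g_n$ and each $h_e$. By the description of $\A(\vv,\ee)$ given above, it acts on that algebra as well.

\begin{cor}
The map $\Phi_i$ commutes with the action of the pure braid group.
\end{cor}
\begin{proof}
It is enough to check that $\Phi$ commutes with the move at the edges $e,e+1$. The blocks of $M$ which change are, for $f\neq e,e+1$,
\begin{align*}
z\,\tilde ab_e&=M_{e+1,e}h_e^{-1}, & z\,\tilde ab_f&=M_{e+1,f}-M_{e+1,e}h_e^{-1}M_{ef},\\
z\,a_e\tilde b&=h_eM_{e,e+1}, & z\,a_f\tilde b&=M_{f,e+1}+M_{fe}M_{e,e+1}.
\end{align*}
By~\eqref{eq:formula}, $\Phi$ rescales each of them by $1$ or $\eta$, according to whether it lies above or below the diagonal in the new order. We conclude by the uniqueness in Theorem~\ref{thm:star}.
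\end{proof}

\section{Relation with Katz's algorithm}\label{sec:katz}
For a real root $\alpha=\sum k_j\alpha_j$, put $\ee^\alpha=\prod\eta_j^{k_j}$. Say that $(\vv,\ee)$ is \emph{regular at $\alpha$} if $\ee^\alpha\neq q^{-2m}$ for every integer $m$ strictly between $0$ and $(\alpha,\vv)$. This condition is the same for $\alpha$ and $-\alpha$, and it is unchanged if we reflect $\vv$, $\ee$ and $\alpha$ simultaneously. By Theorem~\ref{thm:main}, regularity at $\alpha_i$ implies $\A(\vv,\ee)\cong\A(r_i\vv,r_i\ee)$, whatever the sign of $(\alpha_i,\vv)$. Hence:

\begin{cor}\label{cor:weyl}
If $(\vv,\ee)$ is regular at all real roots, then $\A(\vv,\ee)\cong\A(x\vv,x\ee)$ for every $x$ in the Weyl group. In particular, if $Q$ is affine with minimal imaginary root $\delta$, then $\A(n\delta,\ee)\cong\A(n\delta,x\ee)$ for all $n$, $\ee$ and $x$.
\end{cor}

For star-shaped quivers, irreducible rigid local systems have real roots as their dimension vectors~\cite{CBS}, and Katz's algorithm reduces them to rank one. The same algorithm now applies to $\A$.

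\begin{cor}
Let $\vv$ be a positive real root with $\ee^{\vv}=q^{-2}$. Then $\A(\vv,\ee)$ has a one-dimensional representation. If moreover $(\vv,\ee)$ is regular at every other positive real root, then $\A(\vv,\ee)=\C$.
\end{cor}
\begin{proof}
We use induction on the height of $\vv$. If $\vv=\alpha_i$, then $D_Q=\C$ and $\mu_i=1$, so $\A(\vv,\ee)=\C/(1-q^2\eta_i)=\C$. Otherwise choose $i$ with $(\alpha_i,\vv)>0$. Then $r_i\vv$ is a positive real root of smaller height, and $(r_i\vv,r_i\ee)$ inherits the hypotheses. Now apply Theorem~\ref{thm:main}.
\end{proof}

The next case is $(\vv,\vv)=0$, where the classical moduli space has expected dimension two.

\begin{cor}
Let $Q$ be star-shaped, and let $\vv$ be an indivisible positive root with $(\vv,\vv)=0$. If $(\vv,\ee)$ is regular at all real roots, then $\A(\vv,\ee)$ is isomorphic to an algebra $\A(\delta,\ee')$ for a quiver of type $\widetilde D_4$, $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$.
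\end{cor}
\begin{proof}
An indivisible positive isotropic root is Weyl conjugate to the minimal imaginary root of an affine subdiagram~\cite[Chapter~5]{Kac}. The four diagrams listed are the only affine ones that can occur in a star. Vertices of dimension zero contribute nothing to $\A$, so the claim follows from Corollary~\ref{cor:weyl}.
\end{proof}

\begin{rmk}
Take the star with central dimension $3$ and legs of dimensions $(1)$, $(1)$, $(1)$ and $(2,1)$. It describes triples of pseudo-reflections in $GL_3$ with prescribed eigenvalues for their product, as in~\cite{Boa05}. Reflect at the centre, and then successively at the two vertices of the long leg. Each step has $d=1$, and we arrive at the root $\delta$ of $\widetilde D_4$. So the quantizations of the rank three and rank two monodromy spaces of the sixth Painlev\'e equation are isomorphic for all values of the parameters.
\end{rmk}

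\end{document}
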